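\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\SQ}{{\mathfrak S^q_c}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\OP}{{\rm OP}}
\newcommand{\PDE}{{\rm PDE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The obstacle problem by one monotone limit]{Dirichlet forms and the
obstacle problem with measure data: a proof by one monotone limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Klimsiak's theorems on the obstacle problem with
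one or two measurable barriers for semilinear equations with smooth
measure data and the generator of a quasi-regular Dirichlet form. It
covers the criterion for existence, uniqueness, and convergence of the
penalization schemes. The main observation is that the potentials of the
positive and of the negative part of an absorption term both increase with
its modulus. One limit theorem then solves the equation without barriers
and both obstacle problems. No stochastic integrals are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be the generator of a transient quasi-regular Dirichlet form on
$L^2(E;m)$ which satisfies the strong sector condition. Here $E$ is a
Lusin space and $m$ is $\sigma$-finite. The subject of this paper is the
complementary system
\begin{equation}
\label{eq1.1}
\left\{
\begin{array}{l}
-Lu=f(\cdot,u)+\mu+\nu,\smallskip\\
h_1\le u\le h_2\quad m\mbox{-a.e.},\smallskip\\
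\nu^+\mbox{ acts only where }u=h_1,\quad
\nu^-\mbox{ acts only where }u=h_2,
\end{array}
\right.
\end{equation}
for an unknown function $u$ and an unknown measure $\nu$. The measure
$\mu$ is smooth, $f$ is continuous and nonincreasing in its second
variable, and the barriers are only measurable.

Problems of this type with $L^1$ data go back to Brezis and Strauss
\cite{BS}. Constraints depending on the space variable were studied by
B\'enilan and Wittbold \cite{BW,W}, and measure data by Dall'Aglio and
Leone \cite{DL}. In the present generality \eqref{eq1.1} was solved by
Klimsiak \cite[Theorems 3.8 and 4.4]{K}. He proved that a solution exists
exactly when the barriers are separated by a suitable difference of
natural potentials, that it is unique, and that it is the limit of the
solutions of
\begin{equation}
\label{eq1.2}
-Lu_{n,k}=f(\cdot,u_{n,k})+\mu+n(u_{n,k}-h_1)^--k(u_{n,k}-h_2)^+.
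\end{equation}

The proof in \cite{K} starts from the existence theorem for semilinear
equations in \cite{KR}, which is obtained from backward stochastic
differential equations. Since $u_{n,k}$ increases in $n$ and decreases in
$k$, the two limits are taken one after the other. They are identified by
means of the Tanaka--Meyer formula, a convergence theorem for
semimartingales and a lemma of Peng and Xu \cite{PX}. Later work on
related problems also relies on reflected backward equations
\cite{K:JEE,KRz}. In \cite{KRz} the case of two barriers is reduced to a
system of one-barrier problems, following Bismut \cite{Bi}.

Our proof replaces all of this by one limit theorem. After the separating
function has been subtracted, every equation \eqref{eq1.2} takes the form
$-Lw=g(\cdot,w)+\rho$, where $\rho$ is a fixed measure and $g(x,\cdot)$ is
nonincreasing and vanishes at $0$. With $R$ denoting the potential
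operator,
\[
w=R\rho+Rg^+(\cdot,w)-Rg^-(\cdot,w).
\]
The solution $w$ is not monotone in $|g|$. However, \emph{each of the two
potentials $Rg^+(\cdot,w)$ and $Rg^-(\cdot,w)$ increases with $|g|$}, and
they are bounded by $R\rho^-$ and $R\rho^+$, respectively (Lemma
\ref{lm.mon}). So solutions converge whenever $|g|$ increases, and
Proposition \ref{pr.lim} identifies the limit. Applied to truncations, it
solves the semilinear equation. Applied to penalizations, it solves the
obstacle problem with one barrier (Theorem \ref{th.one}) or two barriers
(Theorem \ref{th.two}), and gives the convergence of all the schemes.

We quote only basic linear facts about Dirichlet forms, listed in Section
\ref{sec2}, and the theorems of Dini, Daniell--Stone and Browder--Minty.
No result of \cite{K} and no nonlinear result of \cite{KR} is used. The
argument also works under a weaker integrability assumption on $f$ (Remark
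\ref{rem.h3}). We do not revisit the further results of \cite{K} on
convergence of additive functionals, regularity and the Lewy--Stampacchia
inequality.

Several ingredients are known. Writing the solution as a difference of two
increasing limits is Bismut's idea \cite{Bi}; what we add is that the
penalized equations already have this structure. Approximation of an
absorption term by truncations is used in \cite{BMP,K:CV}. Lemma
\ref{lm.kato} is a form of Kato's inequality (see \cite{BP,K:CV}), which
we prove by Doob's crossing argument. The representation of the limit in
Lemma \ref{lm.lim} is classically derived from the theory of regular
potentials \cite{BG}, and weak convergence of smooth measures along a nest
is studied in \cite{OTU}. The maximal inequality \eqref{eq.max} is
standard (cf.\ \cite[Lemma 6.1]{BDHPS}). The choice of test barriers in
Proposition \ref{pr.comp} and the use of an auxiliary solution $\bar v$ in
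Theorem \ref{th.one} follow \cite{K}.

\section{Preliminaries}
\label{sec2}

Our terminology is that of \cite{MR}. We denote the form by
$(\EE,D[\EE])$. The strong sector condition means that
$|\EE(u,v)|\le K\EE(u,u)^{1/2}\EE(v,v)^{1/2}$ for some constant $K$. Let
$(X,P_x)$ be the associated special standard process, with filtration
$(\FF_t)$, lifetime $\zeta$ and cemetery $\Delta$. We put $X_\infty=\Delta$
and let all functions vanish at $\Delta$. The data are Borel, and a
function defined quasi-everywhere (q.e.) is identified with a finite Borel
version. Relations between quasi-continuous functions are meant q.e.
Statements about paths are meant $P_x$-a.s.\ for q.e.\ $x$.

A positive Borel measure is \emph{smooth} if it charges no exceptional set
and is finite on each member of some nest of compact sets. We shall use
the following facts.

\smallskip
(F1) Given countably many quasi-continuous functions, smooth measures and
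exceptional sets, there is a nest of compact sets which avoid the
exceptional sets, and on which the functions are continuous and the
measures are finite. The measure $m$ is smooth. An inequality between
quasi-continuous functions which holds $m$-a.e.\ holds q.e. See
\cite[Sections III.3 and IV.3]{MR}.

\smallskip
(F2) For any nest $\{F_i\}$ the times
$\tau_i=\inf\{t\ge0:X_t\notin F_i\}$ increase to $\zeta$
\cite[Proposition IV.5.30]{MR}. Hence $X$ does not visit exceptional sets.
Also, if $w$ is quasi-continuous, then $w(X)$ is right-continuous, and it
is bounded on compact subintervals of $[0,\zeta)$.

\smallskip
(F3) The Revuz correspondence $\sigma\mapsto A^\sigma$ is an additive
bijection between smooth measures and positive continuous additive
functionals \cite[Theorem VI.2.4]{MR}. For bounded Borel $\eta\ge0$ we have
$dA^{\eta\cdot\sigma}_t=\eta(X_t)\,dA^\sigma_t$. For Borel $\xi\ge0$, the
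measure $\xi\cdot m$ is smooth if and only if $\int_0^t\xi(X_s)\,ds<\infty$
for $t<\zeta$, and then this integral equals $A^{\xi\cdot m}_t$. In
particular, $X$ spends no time in $m$-null sets.

\smallskip
Put $R\sigma(x)=E_xA^\sigma_\zeta$, and write $R\xi$ for $R(\xi\cdot m)$.
Let $\BM_0^+$ be the set of smooth measures $\sigma$ with $R\sigma<\infty$
$m$-a.e. Their potentials $R\sigma$ are called \emph{natural}. Let
$\BM_0=\BM_0^+-\BM_0^+$, differences being formed on the members of a
nest. This is a vector lattice, to which $A^\sigma$ and $R\sigma$ extend
linearly.

\smallskip
(F4) For $\sigma\in\BM_0$ the function $R\sigma$ is q.e.\ finite and
quasi-continuous \cite[Lemma 2.3]{KR}.

\smallskip
(F5) The extended Dirichlet space $D_e[\EE]$ is a Hilbert space with norm
$\|\eta\|_\EE=\EE(\eta,\eta)^{1/2}$. By transience, there is a bounded,
strictly positive $\phi_0\in L^1(E;m)$ such that
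$\int|\eta|\phi_0\,dm\le\|\eta\|_\EE$ for $\eta\in D_e[\EE]$. If
$|\xi|\le c\phi_0$ for a constant $c$, then $\xi\cdot m\in\BM_0$ and $R\xi$
is the unique $z\in D_e[\EE]$ such that $\EE(z,\eta)=\int\xi\eta\,dm$ for
all $\eta\in D_e[\EE]$ \cite[Lemma 2.4]{KR}.

\smallskip
(F6) Let $\hat R$ be the potential operator of the dual form and let
$0\le\phi\le\phi_0$. Then $\hat R\phi$ is quasi-continuous, and
\[
\int\phi\,R\sigma\,dm=\int\hat R\phi\,d\sigma
\]
for every smooth $\sigma$ \cite[Lemma 3.1]{KR}. If $\phi>0$, then
$\hat R\phi>0$ q.e., because the dual process has positive lifetime.

\smallskip
In \cite{KR} the space $E$ is metrizable. This is no restriction, by the
transfer method of \cite[Chapter VI]{MR}.

For $\sigma\in\BM_0$ the strong Markov property gives Dynkin's formula
\begin{equation}
\label{eq.dyn}
R\sigma(X_T)=E_x(A^\sigma_\zeta-A^\sigma_T\,|\,\FF_T)
\end{equation}
for all stopping times $T\le\infty$. If $R\sigma=0$, then by \eqref{eq.dyn}
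$A^\sigma$ is a continuous martingale of finite variation, so it vanishes.
Thus $R$ is injective on $\BM_0$. From \eqref{eq.dyn} and (F2) we also see
that for every $\kappa\in\BM_0^+$ and every nest,
\begin{equation}
\label{eq.tail}
R\kappa(x)\ge E_xR\kappa(X_{\tau_i})\searrow0\quad\mbox{for q.e. }x.
\end{equation}

Let $Q$ be the vector lattice of bounded quasi-continuous Borel functions.
It contains the constants and the indicators of Borel exceptional sets. By
quasi-regularity it contains a sequence which separates points outside an
exceptional set. In a Lusin space, a separating sequence of Borel functions
generates the Borel $\sigma$-field \cite[Chapter II]{Sch}, so $Q$ generates
$\BB(E)$. The Daniell--Stone theorem \cite[Section 4.5]{Du} therefore reads
as follows.

\smallskip
(F7) Let $\ell$ be a positive linear functional on $Q$ such that
$\ell(\eta_n)\to0$ whenever $\eta_n\searrow0$ pointwise. Then $\ell$ is the
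integral with respect to a unique finite Borel measure. In particular, an
inequality between two finite Borel measures can be checked on nonnegative
elements of $Q$.

\smallskip
As in \cite{K}, $\SQ$ denotes the space of quasi-continuous $u$ with
$E_x\sup_{t\ge0}|u(X_t)|^q<\infty$ for q.e.\ $x$. Convergence $u_j\to u$ in
$\SQ$ means that $E_x\sup_{t\ge0}|u_j-u|^q(X_t)\to0$ for q.e.\ $x$.

\section{Natural potentials}
\label{sec3}

This section contains three linear lemmas. We say that $\sigma\le0$ on a
set $B$ if $\sigma^+(B)=0$.

\begin{lemma}
\label{lm.kato}
Let $\alpha,\beta\in\BM_0$ and $U=\{R\alpha>R\beta\}$. Then
\begin{equation}
\label{eq.kato}
R\alpha\vee R\beta\le R(\one_U\cdot\alpha+\one_{E\setminus U}\cdot\beta).
\end{equation}
In particular, if $\alpha\le0$ on $U$ and $\beta\le0$ on $E\setminus U$,
then $R\alpha\le0$ and $R\beta\le0$.
\end{lemma}
\begin{proof}
Subtracting $R\beta$, we may assume that $\beta=0$. Put $Y=R\alpha(X)$ and
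$A=A^\alpha$. Fix $\varepsilon>0$, and define $T_0=0$ and
\[
S_i=\inf\{t\ge T_{i-1}:Y_t>\varepsilon\},\qquad
T_i=\inf\{t\ge S_i:Y_t\le0\}.
\]
Since $Y$ is right-continuous and $Y_\infty=0$, we have $Y_{T_i}\le0$ and
$Y_{S_i}\ge\varepsilon\one_{\{S_i<\infty\}}$. By \eqref{eq.dyn},
\[
E_x(A_{T_i}-A_{S_i})\ge E_xY_{S_i}\ge\varepsilon P_x(S_i<\infty).
\]
The sum over $i$ of the left-hand sides is at most $R|\alpha|(x)$, so only
finitely many $S_i$ are finite. Hence the set
$I_\varepsilon=\bigcup_i[S_i,T_i)$ lies between $\{t:Y_t>\varepsilon\}$ and
$\{t:Y_t>0\}$. If $R\alpha(x)>\varepsilon$, then $S_1=0$. Therefore
\[
E_x\int_{I_\varepsilon}dA_t\ge E_xY_{S_1}
\ge R\alpha(x)\one_{\{R\alpha(x)>\varepsilon\}}.
\]
Letting $\varepsilon\searrow0$ and using dominated convergence, we get
$R(\one_U\cdot\alpha)\ge(R\alpha)^+$.
\end{proof}

\begin{lemma}
\label{lm.lim}
Let $\kappa,\alpha_j\in\BM_0^+$ satisfy
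$R\alpha_j\le R\alpha_{j+1}\le R\kappa$ for $j\ge1$. Put
$\phi=\phi_0/(1+R\kappa)$ and $\psi=\hat R\phi$. Then for every nest
$\{F_i\}$,
\begin{equation}
\label{eq.tight}
\lim_{i\to\infty}\sup_j\int_{E\setminus F_i}\psi\,d\alpha_j=0.
\end{equation}
Moreover, there is $\alpha\in\BM_0^+$ such that
$R\alpha_j\nearrow R\alpha$ q.e., $\int\psi\,d\alpha<\infty$ and
\begin{equation}
\label{eq.weak}
\liminf_j\int\eta\psi\,d\alpha_j\le\int\eta\psi\,d\alpha
\le\limsup_j\int\eta\psi\,d\alpha_j,\qquad\eta\in Q.
\end{equation}
\end{lemma}
\begin{proof}
The process stays in $F_i$ before $\tau_i$, so by \eqref{eq.dyn},
\[
R(\one_{E\setminus F_i}\cdot\alpha_j)(x)\le E_xR\alpha_j(X_{\tau_i})
\le E_xR\kappa(X_{\tau_i}).
\]
Integrating against $\phi\cdot m$ and using (F6) and \eqref{eq.tail}, we
obtain \eqref{eq.tight}. Also by (F6),
$\int\psi\,d\alpha_j\le C:=\int\phi R\kappa\,dm<\infty$.

For $\eta\in Q$ let $\ell(\eta)$ be the limit of $\int\eta\psi\,d\alpha_j$
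along a fixed free ultrafilter. Suppose that $\eta_n\searrow0$ in $Q$. Take
a nest of compact sets $F_i$ on which all the $\eta_n$ are continuous. Then
\[
\ell(\eta_n)\le C\sup_{F_i}\eta_n
+\|\eta_1\|_\infty\sup_j\int_{E\setminus F_i}\psi\,d\alpha_j,
\]
so $\ell(\eta_n)\to0$ by Dini's theorem and \eqref{eq.tight}. By (F7),
$\ell$ is given by a finite measure $\theta$. If $N$ is a Borel exceptional
set, then $\theta(N)=\ell(\one_N)=0$. By (F1), $1/\psi$ is bounded on each
member of some nest of compact sets. Thus $\alpha=\psi^{-1}\cdot\theta$ is
smooth, and it satisfies \eqref{eq.weak}.

Let $p=\sup_jR\alpha_j$ and $B\in\BB(E)$. We apply \eqref{eq.weak} to
$\eta=\hat R(\one_B\phi)/\psi\in Q$. By (F6) this gives
$\int_B\phi R\alpha\,dm=\int_B\phi p\,dm$. Hence $R\alpha=p$ $m$-a.e., so
$\alpha\in\BM_0^+$, and $p\le R\alpha$ q.e.\ by (F1). Conversely, $X$ spends
no time in $\{R\alpha\ne p\}$, so for q.e.\ $x$ and all $t>0$,
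\[
\frac1t\int_0^tE_xR\alpha(X_s)\,ds
=\lim_j\frac1t\int_0^tE_xR\alpha_j(X_s)\,ds\le p(x).
\]
By \eqref{eq.dyn} the left-hand side tends to $R\alpha(x)$ as
$t\searrow0$.
\end{proof}

\begin{lemma}
\label{lm.sq}
Let $\kappa\in\BM_0^+$ and $q\in(0,1)$. Then $R\kappa\in\SQ$. If $e_j$ are
quasi-continuous and $R\kappa\ge e_j\searrow0$ q.e., then $e_j\to0$ in
$\SQ$.
\end{lemma}
\begin{proof}
Let $T$ be a stopping time and $M=E_xR\kappa(X_T)$. Using \eqref{eq.dyn} at
the first time $t\ge T$ at which $R\kappa(X_t)>c$, we find that
$P_x(\sup_{t\ge T}R\kappa(X_t)>c)\le1\wedge(M/c)$. Integration against
$qc^{q-1}\,dc$ yields
\begin{equation}
\label{eq.max}
E_x\sup_{t\ge T}R\kappa(X_t)^q\le(1-q)^{-1}\big(E_xR\kappa(X_T)\big)^q.
\end{equation}
For $T=0$ this is the first assertion. Now take a nest of compact sets
$F_i$ on which the $e_j$ are continuous and decrease to $0$. By
\eqref{eq.max},
\[
E_x\sup_{t\ge0}e_j(X_t)^q\le\sup_{F_i}e_j^q
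+(1-q)^{-1}\big(E_xR\kappa(X_{\tau_i})\big)^q.
\]
Let $j\to\infty$ and then $i\to\infty$, using Dini's theorem and
\eqref{eq.tail}.
\end{proof}

\section{Monotone approximation of the nonlinearity}
\label{sec4}

Let $f:E\times\BR\to\BR$, and let $\mu$ be a measure with $|\mu|$ smooth.
The lower barriers $h,h_1$ may take the value $-\infty$, and the upper
barrier $h_2$ may take the value $+\infty$. We write $f_u=f(\cdot,u)$. The
hypotheses are numbered as in \cite{K}.
\begin{enumerate}
\item[(H1)] All the functions $f(x,\cdot)$ are nonincreasing.
\item[(H2)] All the functions $f(x,\cdot)$ are continuous.
\item[(H3)] All the measures $|f(\cdot,y)|\cdot m$, $y\in\BR$, are smooth.
\item[(H4)] The measures $\mu$ and $f(\cdot,0)\cdot m$ belong to $\BM_0$.
\item[(H5)] For some $\lambda\in\BM_0$, the function $v=R\lambda$ satisfies
$v\ge h$ and $Rf_v^-<\infty$ $m$-a.e.
\item[(H6)] For some $\lambda\in\BM_0$, the function $v=R\lambda$ satisfies
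$h_1\le v\le h_2$ and $R|f_v|<\infty$ $m$-a.e.
\end{enumerate}

\begin{remark}
\label{rem.h3}
(i) By (F3), condition (H3) says that $\int_0^t|f(X_s,y)|\,ds<\infty$ for
$t<\zeta$. In \cite{K} this is required for all $t\ge0$. It is suggested in
\cite[Section 2]{K} that the weaker condition should suffice when $\zeta$
is predictable. We need no assumption on $\zeta$.

(ii) Under (H1) and (H3), the measure $|f_w|\cdot m$ is smooth for every
quasi-continuous $w$. Indeed, if $t<\zeta$, then $|w(X)|$ is bounded on
$[0,t]$ by some integer $c$, and there
$|f_w(X)|\le|f(X,c)|+|f(X,-c)|$.
\end{remark}

\begin{definition}
\label{def.op}
Let $\mu\in\BM_0$. A pair $(u,\nu)$ solves $\OP(f+d\mu,h_1,h_2)$ if
\begin{enumerate}
\item[(a)] $u$ is quasi-continuous and $\nu,f_u\cdot m\in\BM_0$;
\item[(b)] $u=R(f_u\cdot m+\mu+\nu)$ q.e.;
\item[(c)] $h_1\le u\le h_2$ $m$-a.e.;
\item[(d)] $\nu^+(\{u>h_1^*\})=\nu^-(\{u<h_2^*\})=0$ whenever $h_1^*,h_2^*$
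are quasi-continuous and $h_1\le h_1^*\le u\le h_2^*\le h_2$ $m$-a.e.
\end{enumerate}
\end{definition}

By (F1) and (F3), condition (d) says that $R((u-h_1^*)\cdot\nu^+)$ and
$R((h_2^*-u)\cdot\nu^-)$ vanish q.e., so this is \cite[Definition 4.1]{K}.
If $h_2\equiv+\infty$, the choice $h_2^*=u+1$ shows that $\nu\ge0$. We then
have the one-sided problem $\OP(f+d\mu,h_1)$. If also $h_1\equiv-\infty$,
then $\nu=0$, and we say that $u$ solves $\PDE(f+d\mu)$. All equations
below are understood in this sense.

\begin{proposition}
\label{pr.comp}
Let $f$ satisfy {\rm(H1)} and let $f\le\bar f$. If $(u,\nu)$ solves
$\OP(f+d\mu,h_1,h_2)$ and $(\bar u,\bar\nu)$ solves
$\OP(\bar f+d\mu,h_1,h_2)$, then $u\le\bar u$. If $f=\bar f$, then
$(u,\nu)=(\bar u,\bar\nu)$.
\end{proposition}
\begin{proof}
We have $u-\bar u=R\alpha$ with
$\alpha=(f_u-\bar f_{\bar u})\cdot m+\nu-\bar\nu$. On $\{u>\bar u\}$ we have
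$f_u\le f_{\bar u}\le\bar f_{\bar u}$. On this set $\nu^+$ and $\bar\nu^-$
vanish, by (d) with $h_1^*=u\wedge\bar u$ and $h_2^*=u\vee\bar u$,
respectively. So $\alpha\le0$ on $\{R\alpha>0\}$, and Lemma \ref{lm.kato}
with $\beta=0$ gives $u\le\bar u$. The last assertion follows by symmetry
and the injectivity of $R$.
\end{proof}

Let $\CA$ be the class of functions $g$ which satisfy (H1)--(H3) and
$g(\cdot,0)=0$. For $g\in\CA$, the function $g^+$ is nonincreasing in $y$
and vanishes for $y\ge0$, while $g^-$ is nondecreasing in $y$ and vanishes
for $y\le0$. The next lemma is the key to the proof.

\begin{lemma}
\label{lm.mon}
Let $\rho\in\BM_0$, and let $g,\bar g\in\CA$ satisfy $|g|\le|\bar g|$. If
$w$ solves $\PDE(g+d\rho)$ and $\bar w$ solves $\PDE(\bar g+d\rho)$, then
\[
Rg_w^+\le R\bar g_{\bar w}^+\le R\rho^-,\qquad
Rg_w^-\le R\bar g_{\bar w}^-\le R\rho^+.
\]
\end{lemma}
\begin{proof}
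Put $\alpha=(g_w^+-\bar g_{\bar w}^+)\cdot m$ and
$\beta=(g_w^--\bar g_{\bar w}^-)\cdot m$. Then $R\alpha-R\beta=w-\bar w$.
On $\{w>\bar w\}$ we have $g^+_w\le g^+_{\bar w}\le\bar g^+_{\bar w}$, and on
$\{w\le\bar w\}$ we have $g^-_w\le g^-_{\bar w}\le\bar g^-_{\bar w}$. By
Lemma \ref{lm.kato}, $R\alpha\le0$ and $R\beta\le0$.

Now put $\alpha=\bar g^+_{\bar w}\cdot m-\rho^-$ and
$\beta=\bar g^-_{\bar w}\cdot m-\rho^+$. Then $R\alpha-R\beta=\bar w$. Since
$\alpha\le0$ on $\{\bar w>0\}$ and $\beta\le0$ on $\{\bar w\le0\}$, the same
lemma applies.
\end{proof}

\begin{proposition}
\label{pr.lim}
Let $\rho\in\BM_0$, and let $a\le0\le b$ be Borel functions, possibly
infinite. Suppose that $g,g_j\in\CA$,
\begin{equation}
\label{eq.appr}
|g_j(x,y)|\nearrow
\left\{
\begin{array}{ll}
|g(x,y)| & \mbox{if } a(x)\le y\le b(x),\smallskip\\
\infty & \mbox{otherwise,}
\end{array}
\right.
\end{equation}
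and that $\PDE(g_j+d\rho)$ has a solution $w_j$ for every $j$. Then
$\OP(g+d\rho,a,b)$ has a solution $(w,\nu)$, and $|w|\le R|\rho|$.
Moreover, there are quasi-continuous functions $e_j$ such that
$R|\rho|\ge e_j\searrow0$ q.e.\ and
\begin{equation}
\label{eq.err}
|\bar w-w|\le e_j
\end{equation}
whenever $\bar w$ solves $\PDE(\bar g+d\rho)$ with $\bar g\in\CA$ and
$|g_j|\le|\bar g|\le|g_l|$ for some $l$. In particular, $|w_j-w|\le e_j$.
\end{proposition}
\begin{proof}
\emph{Step 1: the limit.} Write $\xi_j=g_j(\cdot,w_j)$. By Lemma
\ref{lm.mon}, we can apply Lemma \ref{lm.lim} with $\kappa=|\rho|$ to the
sequences $\xi_j^+\cdot m$ and $\xi_j^-\cdot m$. This gives
$\alpha,\delta\in\BM_0^+$ such that
\[
R\xi_j^+\nearrow R\alpha\le R\rho^-,\qquad
R\xi_j^-\nearrow R\delta\le R\rho^+.
\]
Let $\psi$ be as in that lemma, and set
\[
w=R(\rho+\alpha-\delta),\qquad
e_j=(R\alpha-R\xi_j^+)+(R\delta-R\xi_j^-).
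\]
Then $R|\rho|\ge e_j\searrow0$, and both $w$ and $w_j$ lie between
$-R\rho^-$ and $R\rho^+$. For $\bar g,\bar w$ as in the statement, Lemma
\ref{lm.mon} gives $R\xi_j^+\le R\bar g^+_{\bar w}\le R\alpha$ and
$R\xi_j^-\le R\bar g^-_{\bar w}\le R\delta$. This proves \eqref{eq.err}.

\emph{Step 2: the constraint.} For $j\ge i$ we have
$\xi_j^+\ge g_i^+(\cdot,w_j)$, and $w_j\to w$ q.e. Hence
\[
\liminf_j\xi_j^+\ge H:=\sup_ig_i^+(\cdot,w)\quad m\mbox{-a.e.}
\]
By \eqref{eq.appr}, $H=g_w^+$ on $\{w\ge a\}$ and $H=\infty$ on $\{w<a\}$.
Fatou's lemma and \eqref{eq.weak} show that
$\int\eta\psi H\,dm\le\int\eta\psi\,d\alpha<\infty$ for all nonnegative
$\eta\in Q$. Since $\psi>0$ q.e., it follows that $w\ge a$ $m$-a.e.\ and,
by (F7), that
\[
\nu_1:=\alpha-g_w^+\cdot m\ge0.
\]
Symmetrically, $w\le b$ $m$-a.e.\ and $\nu_2:=\delta-g_w^-\cdot m\ge0$. Thus
$w$ and $\nu=\nu_1-\nu_2$ satisfy (a)--(c) of Definition \ref{def.op}.

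\emph{Step 3: minimality.} Let $a^*$ be quasi-continuous with
$a\le a^*\le w$ $m$-a.e. Fix $l$ and put
$\eta=1\wedge(w-e_l-a^*)^+\in Q$. For $j\ge l$ we have $w_j\ge w-e_l>a$
$m$-a.e.\ on $\{\eta>0\}$. There, by \eqref{eq.appr},
\[
\xi_j^+\le g^+(\cdot,w_j)\le g(\cdot,-R|\rho|).
\]
By Remark \ref{rem.h3}(ii) and (F1), the function $\psi g(\cdot,-R|\rho|)$
is $m$-integrable on each member of some nest $\{F_i\}$. By
\eqref{eq.weak} and dominated convergence,
\[
\int\eta\psi\,d\alpha\le\limsup_j\int\eta\psi\xi_j^+\,dm
\le\int_{F_i}\eta\psi g_w^+\,dm
+\sup_j\int_{E\setminus F_i}\psi\xi_j^+\,dm.
\]
Letting $i\to\infty$ and using \eqref{eq.tight}, we get
$\int\eta\psi\,d\nu_1=0$. So $\nu_1(\{w-e_l>a^*\})=0$ for every $l$, and
hence $\nu_1(\{w>a^*\})=0$. Since $\nu^+\le\nu_1$, this is the first half
of (d). The second half is symmetric.
\end{proof}

\begin{proposition}
\label{pr.pde}
$\PDE(g+d\rho)$ has a solution for all $g\in\CA$ and $\rho\in\BM_0$.
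\end{proposition}
\begin{proof}
Suppose first that $|g(x,y)|\le c\phi_0(x)$. By (F5) and the strong sector
condition, the formula
\[
\langle Bz,\eta\rangle=\EE(z,\eta)-\int g(\cdot,R\rho+z)\eta\,dm
\]
defines an operator $B$ from $D_e[\EE]$ to its dual. It is monotone by
(H1), and hemicontinuous by (H2) and dominated convergence. It is coercive
because $\langle Bz,z\rangle\ge\|z\|_\EE^2-c\|z\|_\EE$. By the
Browder--Minty theorem \cite[Theorem 26.A]{Z}, a monotone hemicontinuous
coercive operator from a reflexive Banach space to its dual is onto. So
$Bz=0$ for some $z$, and by (F5), $R\rho+z$ solves the equation.

For general $g$, apply Proposition \ref{pr.lim} with $a\equiv-\infty$,
$b\equiv+\infty$ and $g_j=(g\wedge j\phi_0)\vee(-j\phi_0)$.
\end{proof}

It remains to bring the original problem into the class $\CA$. Assume
(H1)--(H4) and (H6). Changing the barriers on an $m$-null set, we may
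suppose that $h_1\le v\le h_2$ everywhere. Put
\begin{equation}
\label{eq.shift}
\begin{gathered}
g(x,y)=f(x,v(x)+y)-f_v(x),\qquad\rho=\mu+f_v\cdot m-\lambda,\\
a=h_1-v,\qquad b=h_2-v.
\end{gathered}
\end{equation}
Then $a\le0\le b$, and by Remark \ref{rem.h3}(ii), $g\in\CA$ and
$\rho\in\BM_0$. Directly from the definition, $(v+w,\nu)$ solves
$\OP(f+d\mu,h_1,h_2)$ if and only if $(w,\nu)$ solves $\OP(g+d\rho,a,b)$.
In the same way, $v+w$ solves \eqref{eq1.2} if and only if $w$ solves
$\PDE(g_{n,k}+d\rho)$, where
\[
g_{n,k}(x,y)=g(x,y)+n(y-a(x))^--k(y-b(x))^+.
\]
Each of the three terms has the sign of $-y$, and the last two are bounded
in modulus by $(n+k)|y|$. Hence $g_{n,k}\in\CA$ and
\begin{equation}
\label{eq.mod}
|g_{n,k}|=|g|+n(y-a)^-+k(y-b)^+.
\end{equation}
By Propositions \ref{pr.pde} and \ref{pr.comp}, equation \eqref{eq1.2} has
a unique solution $u_{n,k}=v+w_{n,k}$ for all $n,k\ge0$.

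\section{One-sided obstacle problem}
\label{sec5}

The following is \cite[Theorem 3.8]{K}, together with uniqueness.

\begin{theorem}
\label{th.one}
Under {\rm(H1)--(H4)}, condition {\rm(H5)} is necessary and sufficient for
the solvability of $\OP(f+d\mu,h)$. When it holds, the solution $(u,\nu)$
is unique, each equation
\[
-Lu_n=f(\cdot,u_n)+\mu+n(u_n-h)^-
\]
has a unique solution, and $u_n\nearrow u$ q.e. For every $q\in(0,1)$ we
have $u\in\SQ$ and $u_n\to u$ in $\SQ$.
\end{theorem}
\begin{proof}
If $(u,\nu)$ is a solution, then (H5) holds with $v=u$. Conversely, let
$v=R\lambda$ be as in (H5). By Proposition \ref{pr.pde} applied to
$f-f(\cdot,0)$, there is a solution $\bar v$ of $\PDE(f+d\bar\mu)$ with
$\bar\mu=\lambda+f_v^-\cdot m$. We have $v-\bar v=-R(f_{\bar v}+f_v^-)$, and
$f_{\bar v}\ge f_v\ge-f_v^-$ on $\{v>\bar v\}$. So $v\le\bar v$ by Lemma
\ref{lm.kato} with $\beta=0$. Thus $\bar v$ satisfies (H6) for $h_1=h$ and
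$h_2\equiv+\infty$.

Make the substitution \eqref{eq.shift} with $\bar v$ in place of $v$. By
\eqref{eq.mod}, the functions $g_{n,0}$ satisfy \eqref{eq.appr}.
Proposition \ref{pr.lim} gives a solution $(u,\nu)$ with
$|u-\bar v|\le R|\rho|$ and $|u_n-u|\le e_n$. The assertions on $\SQ$ follow
from Lemma \ref{lm.sq}. Uniqueness and the monotonicity of $\{u_n\}$ follow
from Proposition \ref{pr.comp}.
\end{proof}

\section{Two-sided obstacle problem}
\label{sec6}

We now prove \cite[Theorem 4.4]{K}, again with uniqueness. One sequence
$\{e_j\}$ controls the error in both penalization schemes.

\begin{theorem}
\label{th.two}
Under {\rm(H1)--(H4)}, condition {\rm(H6)} is necessary and sufficient for
the solvability of $\OP(f+d\mu,h_1,h_2)$. When it holds, the solution
$(u,\nu)$ is unique, and for every $q\in(0,1)$ we have $u\in\SQ$ and the
following.
\begin{enumerate}
\item[\rm(i)] Equation \eqref{eq1.2} has a unique solution $u_{n,k}$, and
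$u_{n,k}\to u$ q.e.\ and in $\SQ$ as $n,k\to\infty$.
\item[\rm(ii)] The one-sided problem
\[
-Lu_k=f(\cdot,u_k)+\mu+\alpha_k-k(u_k-h_2)^+,\qquad u_k\ge h_1,
\]
has a unique solution $(u_k,\alpha_k)$, and $u_k\searrow u$ q.e.\ and in
$\SQ$ as $k\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $(u,\nu)$ is a solution, then (H6) holds with $v=u$. All the uniqueness
assertions follow from Proposition \ref{pr.comp}.

Assume (H6) and make the substitution \eqref{eq.shift}. By \eqref{eq.mod},
the diagonal sequence $g_{j,j}$ satisfies \eqref{eq.appr}. Proposition
\ref{pr.lim} gives a solution $(u,\nu)$ with $|u|\le R(|\lambda|+|\rho|)$,
so $u\in\SQ$ by Lemma \ref{lm.sq}. Since
$|g_{n\wedge k,n\wedge k}|\le|g_{n,k}|\le|g_{n\vee k,n\vee k}|$, estimate
\eqref{eq.err} yields
\begin{equation}
\label{eq.nk}
|u_{n,k}-u|\le e_{n\wedge k}.
\end{equation}
Together with Lemma \ref{lm.sq} this proves (i).

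Now fix $k$. The sequence $\{g_{n,k}\}_{n\ge1}$ satisfies \eqref{eq.appr}
with $g_{0,k}$ in place of $g$ and $+\infty$ in place of $b$. By
Proposition \ref{pr.lim}, the problem in (ii) has a solution, and
$u_{n,k}\to u_k$ q.e.\ as $n\to\infty$. So $|u_k-u|\le e_k$ by
\eqref{eq.nk}, and Lemma \ref{lm.sq} applies again. Finally,
$u_{k+1}\le u_k$ by Proposition \ref{pr.comp}.
\end{proof}

\begin{remark}
The envelope formula of \cite{K} also follows from Lemma \ref{lm.kato}.
Suppose that $z\ge h_1$ $m$-a.e.\ and that $z$ solves
$\PDE(f+d\mu-d\nu^-+d\gamma)$ for some $\gamma\in\BM_0^+$. Then
$u-z=R((f_u-f_z)\cdot m+\nu^+-\gamma)$. The measure on the right is
nonpositive on $\{u>z\}$, by (H1) and (d) with $h_1^*=u\wedge z$. Hence
$u\le z$. So $u$, which corresponds to $\gamma=\nu^+$, is the smallest such
supersolution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} Ph. B\'enilan and P. Wittbold, \emph{Absorptions non
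lin\'eaires}, J. Funct. Anal. 114 (1993), 59--96.

\bibitem{Bi} J.-M. Bismut, \emph{Sur un probl\`eme de Dynkin}, Z. Wahrsch.
Verw. Gebiete 39 (1977), 31--53.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and
Potential Theory}, Academic Press, New York, 1968.

\bibitem{BMP} H. Brezis, M. Marcus and A. C. Ponce, \emph{Nonlinear
elliptic equations with measures revisited}, in: Mathematical Aspects of
Nonlinear Dispersive Equations, Ann. of Math. Stud. 163, Princeton Univ.
Press, 2007, 55--109.

\bibitem{BP} H. Brezis and A. C. Ponce, \emph{Kato's inequality when
$\Delta u$ is a measure}, C. R. Math. Acad. Sci. Paris 338 (2004),
599--604.

\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order
elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica,
\emph{$L^p$ solutions of backward stochastic differential equations},
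Stochastic Process. Appl. 108 (2003), 109--129.

\bibitem{DL} P. Dall'Aglio and C. Leone, \emph{Obstacles problems with
measure data}, arXiv:math/0006010.

\bibitem{Du} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge
Univ. Press, Cambridge, 2002.

\bibitem{K} T. Klimsiak, \emph{Quasi-regular Dirichlet forms and the
obstacle problem for elliptic equations with measure data},
arXiv:1503.06402.

\bibitem{K:CV} T. Klimsiak, \emph{Reduced measures for semilinear elliptic
equations involving Dirichlet operators}, Calc. Var. Partial Differential
Equations 55 (2016); arXiv:1612.07280.

\bibitem{K:JEE} T. Klimsiak, \emph{Obstacle problem for evolution equations
involving measure data and operator corresponding to semi-Dirichlet form},
J. Evol. Equ. 18 (2018); arXiv:1612.07274.

\bibitem{KR} T. Klimsiak and A. Rozkosz, \emph{Semilinear elliptic
equations with measure data and quasi-regular Dirichlet forms}, Colloq.
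Math. 145 (2016), 35--67; arXiv:1307.0717.

\bibitem{KRz} T. Klimsiak and M. Rzymowski, \emph{Reflected BSDEs with two
optional barriers and monotone coefficient on general filtered space},
Electron. J. Probab. 26 (2021); arXiv:2001.06736.

\bibitem{MR} Z.-M. Ma and M. R\"ockner, \emph{Introduction to the Theory of
(Non-Symmetric) Dirichlet Forms}, Springer, Berlin, 1992.

\bibitem{OTU} T. Ooi, K. Tsuchida and T. Uemura, \emph{Smooth measures and
positive continuous additive functionals attached to a compact nest},
arXiv:2509.23060.

\bibitem{PX} S. Peng and M. Xu, \emph{The smallest $g$-supermartingale and
reflected BSDE with single and double $L^2$ obstacles}, Ann. Inst. H.
Poincar\'e Probab. Statist. 41 (2005), 605--630.

\bibitem{Sch} L. Schwartz, \emph{Radon Measures on Arbitrary Topological
Spaces and Cylindrical Measures}, Oxford Univ. Press, London, 1973.

\bibitem{W} P. Wittbold, \emph{Nonlinear diffusion with absorption},
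Potential Anal. 7 (1997), 437--465.

\bibitem{Z} E. Zeidler, \emph{Nonlinear Functional Analysis and its
Applications II/B: Nonlinear Monotone Operators}, Springer, New York, 1990.

\end{thebibliography}

\end{document}
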